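\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{qn}{Question}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{Dense wandering discs with positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a dense orbit of a hyperbolic automorphism of the two-torus can be blown up into an orbit of wandering discs in such a way that the resulting map is a $C^\infty$ diffeomorphism. We also construct, on every closed connected surface, a $C^\infty$ diffeomorphism of positive entropy whose wandering set is dense and is the orbit of a single disc. This answers a question of Kwakkel and Markovic, who proved that the entropy must vanish if the discs have bounded geometry.
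\end{abstract}

\maketitle

\section{Introduction}

Denjoy's construction replaces one orbit of an irrational rotation by an orbit of intervals, and Denjoy's theorem says that the result is never a $C^2$ diffeomorphism. It is natural to ask how much of this obstruction survives when an orbit of a surface map is replaced by an orbit of discs.

A domain is \emph{wandering} for a homeomorphism $f$ of a closed surface if its iterates are pairwise disjoint. We say that $f$ \emph{permutes a dense collection of domains} if it permutes a family of wandering domains with pairwise disjoint closures and dense union. The family has \emph{bounded geometry} if each member contains a ball and is contained in a concentric ball, the ratio of the radii being uniformly bounded.

For maps semiconjugate to a minimal translation of $\T^2$, McSwiggen \cite{McS} obtained wandering domains in class $C^{3-\varepsilon}$. Norton and Sullivan \cite{NS}, Navas \cite{Navas} and Merenkov \cite{Mer} exclude them under assumptions on their geometry. Kwakkel and Markovic considered the case of chaotic dynamics.

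\begin{qn}[\cite{KM}]
Can a diffeomorphism of a closed surface permute a dense collection of domains and have positive topological entropy?
\end{qn}

They proved the following result in the negative direction.

\begin{thm}[\cite{KM}]\label{thm:KM}
Let $\alpha>0$. A $C^{1+\alpha}$ diffeomorphism of a closed surface that permutes a dense collection of domains with bounded geometry has zero topological entropy.
\end{thm}

Some care is needed in interpreting the question. One can scatter small wandering discs through the basin of the sink of a horseshoe map, but such discs have nothing to do with the dynamics. In Denjoy's example the intervals are exactly the components of the wandering set, and the map is transitive on what remains. We answer the question with these additional requirements, and in class $C^\infty$.

\begin{thm}\label{thm:torus}
Let $A\in SL_2(\Z)$ have trace at least $4$. There exist a $C^\infty$ diffeomorphism $f$ of $\T^2$, a smooth closed disc $D$, and a continuous map $h$ homotopic to the identity, such that $h\circ f=A\circ h$ and the following hold.
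\begin{enumerate}
\item $h(D)$ is a point whose forward orbit under $A$ is dense.
\item The discs $f^j(D)$, $j\in\Z$, are fibres of $h$, and every other fibre is a point.
\item $\diam f^j(D)\to0$ as $|j|\to\infty$.
\end{enumerate}
\end{thm}

In the final section, we adapt the construction to other surfaces.

\begin{thm}\label{thm:surface}
Every closed connected surface carries a $C^\infty$ diffeomorphism of positive topological entropy for which the iterates of some closed disc are pairwise disjoint and have dense union. The non-wandering set is the complement of the interiors of these iterates, and some forward orbit is dense in it.
\end{thm}

Thus the geometric hypothesis of Theorem~\ref{thm:KM} cannot be traded for smoothness. The closest earlier examples with positive entropy are the wandering domains found near homoclinic tangencies by Colli and Vargas \cite{CV}, Kiriki and Soma \cite{KS}, and Berger and Biebler \cite{BB}. Those results concern the dynamics near a horseshoe and its tangencies, and do not describe the whole wandering set.

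We start from Katok's method of slowing down a hyperbolic automorphism near fixed points \cite{Katok}, and obtain $f$ as a limit of conjugates of such maps, in the manner of Anosov and Katok \cite{AK}. The conjugacies shrink $D$ to a point. They are switched on and off where the orbit of $D$ moves very slowly. The device for doing so, Lemma~\ref{lem:strip}, is a variant of the construction by which Berger, Gourmelon and Helfter \cite{BGH} realise diffeomorphisms as renormalisations of maps close to the identity. We prove the version that we need.

\section{Definitions}\label{sec:def}

All diffeomorphisms and vector fields are $C^\infty$, and $\exp W$ is the time-one map of the field $W$. Let $\lambda>e$ and $\lambda^{-1}$ be the eigenvalues of $A$. Since the trace is at least $4$, the automorphism $A$ has a fixed point $q$ in addition to $p=0$. We identify a map of $\T^2$ that fixes $p$ with its lift that fixes $0$. The $C^\infty$ distance between homotopic maps is
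\[ \|f-g\|=\sum_{k\ge1}2^{-k}\min\{1,\|f-g\|_{C^k}\}. \]
We use linear coordinates $x=(u,s)$ in which $A(u,s)=(\lambda u,\lambda^{-1}s)$, and put $|x|^2=u^2+s^2$. Near $q$, the coordinates are centred at $q$. Near either point, $A$ is the time-one map of
\[ V=(\log\lambda)(u\,\partial_u-s\,\partial_s). \]

Let $f=A+g$ be a homeomorphism homotopic to $A$ and fixing $p$. The Franks semiconjugacy \cite{Franks} is the unique continuous map $h_f$, with $h_f-\id$ periodic, that satisfies $h_f\circ f=A\circ h_f$ on $\R^2$. It is given by
\begin{equation}\label{eq:franks}
h_f=\id+\Big(\sum_{n\ge0}\lambda^{-n-1}g^u\circ f^n,\ -\sum_{n\ge1}\lambda^{1-n}g^s\circ f^{-n}\Big),
\end{equation}
where $g=(g^u,g^s)$. In particular, $h_f$ depends continuously on $f$ in the uniform topology. By uniqueness, $h_{\Phi^{-1}f\Phi}=h_f\circ\Phi$ if the homeomorphism $\Phi$ fixes $p$ and is homotopic to the identity.

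A point $z$ is \emph{connecting} for $f$ if $f^n(z)\to p$ and $f^{-n}(z)\to q$ as $n\to\infty$.

\section{The main construction}

\subsection{A family of slowed automorphisms}\label{sec:family}

Fix a small $R>0$ and put $r_j=R(2\lambda^{20})^{-j}$. Let $\chi$ be a smooth non-decreasing function that vanishes on $[0,\frac12]$, is positive on $(\frac12,\infty)$ and equals $1$ on $[1,\infty)$. Fix also a rapidly decreasing sequence of positive numbers $\gamma_j\to0$. To a sequence
\[ 1=v_0\ge v_1\ge v_2\ge\cdots,\qquad 0<v_j\le\gamma_j\quad(j\ge1), \]
we associate the profile
\[ \rho(\sigma)=\sum_{j\ge0}(v_j-v_{j+1})\chi(\sigma/r_j). \]
It is non-decreasing and positive for $\sigma>0$. It equals $1$ for $\sigma\ge R$, and it equals $v_m$ on $[r_m,\lambda^{20}r_m]$.

Choose one such sequence at $p$ and one at $q$. Let $K$ be the time-one map of $\rho(|x|)V$ on the discs of radius $2\lambda R$ about these points, and let $K=A$ elsewhere. These definitions agree for $|x|\ge\lambda R$. Denote by $\mathcal K$ the family of all such maps.

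Two members of $\mathcal K$ \emph{agree to level $m$} if they have the same $v_0,\dots,v_m$ at both points. We take the $\gamma_j$ so small that $\mathcal K$ consists of $C^\infty$ diffeomorphisms, bounded in every $C^k$ norm together with their inverses, and that $\|K-K'\|\le2^{1-m}$ whenever $K$ and $K'$ agree to level $m$. This is possible because the $j$th term of the series defining $\rho(|x|)V$ is a fixed smooth field multiplied by a number at most $\gamma_j$.

Let $B_m$ be the union of the closed discs of radius $\lambda^{12}r_m$ about $p$ and $q$. If $K$ and $K'$ agree to level $m$ and $K(x)\ne K'(x)$, then $x$, $K(x)$ and $K'(x)$ all lie within $\lambda r_m$ of $p$ or of $q$. Consequently
\begin{equation}\label{eq:agree}
\|\Phi^{-1}K\Phi-\Phi^{-1}K'\Phi\|=\|K-K'\|\le2^{1-m}\quad\text{if $\Phi=\id$ on $B_m$.}
\end{equation}

To \emph{slow $K$ to speed $v$ at level $m$}, at $p$ or at $q$, means to replace $v_j$ by $\min\{v_j,v\}$ for all $j>m$. The new map agrees with $K$ to level $m$. Given $\sigma_0>0$, the new profile equals $v$ on $[\sigma_0,r_m/2]$ once $v$ is small.

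The next lemma is essentially Katok's \cite{Katok}. We prove it with a Lyapunov function, as in Lewowicz \cite{Lew}.

\begin{lem}\label{lem:conj}
If $R$ is small enough, then $h_K$ is a homeomorphism fixing $p$ and $q$ for every $K\in\mathcal K$.
\end{lem}

\begin{proof}
By \eqref{eq:franks}, $h_K$ fixes $p$ and $q$, and $|h_K-\id|\le CR$ with $C$ depending only on $\lambda$. It suffices to prove injectivity on $\R^2$. Suppose that $x\ne x'$ have the same image. Then $|K^n(x)-K^n(x')|\le2CR$ for all $n\in\Z$. For small $R$, at each step the two points are therefore moved by the same flow: that of $V$, or that of $\rho(|x|)V$ about one lift of $p$ or $q$, followed by a translation.

Put $Q=(u-u')^2-(s-s')^2$. Along the flow,
\[ \dot Q=2(\log\lambda)\big\langle x-x',\ \rho(|x|)x-\rho(|x'|)x'\big\rangle>0, \]
since $\rho(|x|)x$ is the gradient of a strictly convex function. So the values $Q_n$ along the pair of orbits increase strictly. If $Q_0\ge0$, then $Q_n\ge Q_1>0$ for $n\ge1$. The pairs then remain, modulo $\Z^2$, in a compact set away from the diagonal. Hence $Q_{n+1}-Q_n$ has a positive lower bound, which is impossible because $Q_n$ is bounded. If $Q_0<0$, we use backward orbits instead.
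\end{proof}

\subsection{Switching off a map of a strip}

Let $I$ be a bounded open interval, and let $\tau(t,y)=(t+1,y)$ on $\R\times I$. Call a vector field or diffeomorphism of this strip \emph{periodic} if it is invariant under $\tau$ and is supported in $\R\times J$ for some compact $J\subset I$. Within any family or approximating sequence, $J$ is understood to be fixed.

A family $(\psi_v)$ of periodic diffeomorphisms, defined for small $v>0$, is \emph{realisable} if, for all $a<b$, there are diffeomorphisms $\Psi_v$ of the strip, supported in one set $\R\times J$, such that
\begin{itemize}
\item $\Psi_v=\psi_v$ for $t\le a/v$, and $\Psi_v=\id$ for $t\ge b/v$;
\item in the coordinates $(vt,y)$, the map $\Psi_v^{-1}\tau\Psi_v$ tends to the identity in $C^\infty$ as $v\to0$.
\end{itemize}
Note that $\Psi_v^{-1}\tau\Psi_v=\tau$ unless $a/v-1\le t\le b/v$. A single map is realisable if the constant family is.

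\begin{lem}\label{lem:strip}
A composition of realisable families is realisable. Moreover:
\begin{enumerate}
\item[(a)] Every finite composition of time-one maps of periodic fields is a $C^\infty$ limit of realisable maps.
\item[(b)] Let $P\subset(0,1)\times I$ be an open rectangle containing $(t_*,y_*)$. There is a realisable family $(\kappa_v)$, each member of which is a composition of two time-one maps of periodic fields supported in the translates of $P$, such that on a fixed neighbourhood of $(t_*,y_*)$
\[ \kappa_v(t,y)=(t,c_v(y)),\qquad |c_v(y)-y_*|\le Ce^{-1/\sqrt v}\,|y-y_*|. \]
\end{enumerate}
\end{lem}

\begin{proof}
To realise $\psi^1_v\psi^2_v$, take $\Psi^2_v$ for the first third of $[a,b]$ and $\Psi^1_v$ for the last third, and put $\Psi_v=\Psi^1_v\Psi^2_v$. Then $\Psi_v^{-1}\tau\Psi_v$ equals $(\Psi^2_v)^{-1}\tau\Psi^2_v$ to the left of the midpoint and $(\Psi^1_v)^{-1}\tau\Psi^1_v$ to the right of it.

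Let $\beta$ be a smooth function equal to $1$ on $(-\infty,a]$ and to $0$ on $[b,\infty)$, and put $\ell=v^{-1/2}$. Let $\varphi$ be a compactly supported function on $I$, let $Y$ and $Z$ be compactly supported fields on $I$, and let $\theta$ be a function of period $1$. The following three families are realisable.
\begin{enumerate}
\item[(i)] The shear $(t+\varphi(y),y)$. Take $\Psi_v(t,y)=(t+\beta(vt)\varphi(y),y)$, which itself tends to the identity in the coordinates $(vt,y)$.
\item[(ii)] The family $\exp(e^{-\ell}\theta(t)Y)$. Take $\Psi_v=\exp(e^{-\ell}\beta(vt)\theta(t)Y)$. This also tends to the identity, because $e^{-\ell}v^{-k}\to0$ for every $k$.
\item[(iii)] The family $\exp(\ell Z)$. Take $\Psi_v=\exp(\ell\beta(vt)Z)$. Writing $\xi=vt$, we find that $\Psi_v^{-1}\tau\Psi_v$ moves $y$ along $Z$ for the time $\ell(\beta(\xi)-\beta(\xi+v))$, which is $O(\sqrt v)$ in every $C^k$ norm.
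\end{enumerate}

Let $J$ be an open interval with closure in $I$. Call $Y$ \emph{affine on $J$} if there is an increasing diffeomorphism $\eta:J\to\R$ such that $Y=\partial_\eta$ and $Z=-\eta\,\partial_\eta$, extended by zero, are both smooth. Such fields exist: take $|\eta|=\exp(e^{1/d})$ at small distance $d$ from each end of $J$. We may compose $\eta$ with any increasing affine map. For affine $Y$,
\[ \exp(\theta Y)=\exp(-\ell Z)\circ\exp(e^{-\ell}\theta Y)\circ\exp(\ell Z), \]
and so $\exp(\theta Y)$ is realisable.

For (a), it is enough to consider one periodic field $W$. Choose $J$ containing the projection of its support. Choose a shear $S$ as in (i) with $\varphi'=1$ on $J$. Since $S_*\partial_y=\partial_t+\partial_y$ over $J$, we can write
\[ W=w_1\partial_y+S_*(w_2\partial_y), \]
with $w_1$ and $w_2$ supported over a compact subset of $J$. By Fourier expansion in $t$, each $w_i\partial_y$ is a $C^\infty$ limit of finite sums of fields $\theta(t)c(y)\partial_y$, where $c$ has compact support in $J$.

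If $Y$ is affine on $J$, then so is $Y+\varepsilon c\,\partial_y$ for small $\varepsilon$, since the corresponding coordinates $\eta$ differ by a constant near each end. Thus $c\,\partial_y$ is a linear combination of two affine fields. It follows that $W$ is a limit of finite sums $\sum W_i$, where each $W_i$ has the form $\theta Y$ or $S_*(\theta Y)$ with $Y$ affine. The flows of these fields consist of realisable maps. The Lie--Trotter formula
\[ \exp\Big(\sum_i W_i\Big)=\lim_{n\to\infty}\Big(\prod_i\exp(W_i/n)\Big)^n, \]
which holds in the $C^\infty$ topology, now gives (a).

For (b), choose intervals $J\ni y_*$ and $J_1\supset\overline J$, and a function $\theta$ equal to $1$ near $t_*$, such that $\operatorname{supp}\theta\times\overline{J_1}$ lies in the translates of $P$. Take an affine field on $J$ with $\eta(y_*)=0$, and put $c_v=\exp(\ell Z)$. Take $Y_1$ affine on $J_1$ such that $\exp(-Y_1)$ moves $J$ off itself, and put $G=\exp(\theta Y_1)$. Letting $c_v$ act on the second coordinate, set
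\[ \kappa_v=G\circ(c_v^{-1}G^{-1}c_v). \]
This family is realisable, and its two factors are time-one maps with the required support. Where $\theta=1$ and $y\in J$, it equals $c_v$, which multiplies $\eta$ by $e^{-\ell}$.
\end{proof}

\subsection{Maps that almost commute with $K$}

The function $y=us$ is constant along the flow near $p$. Let $r_{m-1}\le r\le R$. Consider the trajectories with $|y|<r_{m+1}^2/4$ that approach $p$ alongside a given half of the stable axis. Their open arcs from radius $r$ to radius $r_{m+1}$ form a strip $\Sigma^+(r,m)$. Reversing time, we define a strip $\Sigma^-(r,m)$ along one half of the unstable axis of $q$. The half-axes will always be those used by the orbit under discussion.

On $\Sigma^+(r,m)$, let $t$ be the time elapsed under the flow of $\rho(|x|)V$ since radius $r$. In the coordinates $(t,y)$ we have $K=\tau$. At radius $\sigma$,
\begin{equation}\label{eq:time}
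t(\sigma,y)=\int_\sigma^r\frac{w(\zeta,y)}{\rho(\zeta)}\,d\zeta,\qquad
w(\zeta,y)=\frac{(1-4y^2/\zeta^4)^{-1/2}}{\zeta\log\lambda}.
\end{equation}
Since $0\le w(\zeta,y)-w(\zeta,0)\le4y^2\zeta^{-5}$, we have $0\le t(\sigma,y)-t(\sigma,0)\le1/v_m$ for $\sigma\ge r_m$. Let $T_m$ be the least integer not less than $t(\lambda^{10}r_m,0)$. As $\rho=v_m$ on $[r_m,\lambda^{20}r_m]$, it follows that
\begin{equation}\label{eq:T}
t<T_m\ \text{ on }\Sigma^+(r,m)\setminus B_m,\qquad t>T_m+4\ \text{ where }\sigma\le\lambda^5r_m.
\end{equation}
We use the same notation on $\Sigma^-(r,m)$, with $K^{-1}$ in place of $K$.

An open disc $U$ is \emph{$(r,m)$-small} for $K$ if there are $n_+,n_-\ge1$ such that
\begin{itemize}
\item the sets $K^j(U)$, $-n_-<j<n_+$, are pairwise disjoint and miss $B_m$ and the closures of the two strips;
\item $K^{n_+}(U)\subset\Sigma^+(r,m)$ and $K^{-n_-}(U)\subset\Sigma^-(r,m)$.
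\end{itemize}
The last two sets then lie in the parts $0<t<1$ of the strips. We call $U$ an \emph{$(r,m)$-small neighbourhood of $z$} if, in addition, $z\in U$ and the points $K^{n_+}(z)$ and $K^{-n_-}(z)$ lie on the axes. These properties are unchanged when $K$ is replaced by a map that agrees with it to level $m$.

Two observations follow directly from the definition. First, let $z$ be a connecting point at distance more than $r$ from $p$ and $q$, whose orbit avoids the circles of radius $r$ about them. Then $z$ has $(r,m)$-small neighbourhoods for all large $m$. Second, let $U$ be an $(r,m)$-small neighbourhood of $z$. Then every sufficiently small disc about $z$ is an $(r,m+1)$-small neighbourhood, simultaneously for all maps that agree with $K$ to level $m$.

\begin{lem}\label{lem:commute}
Let $U$ be $(r,m)$-small for $K$, and let $\psi_0$ be the time-one map of a field with compact support in $U$. Let $\psi=\psi_0$ or $\psi=\kappa_v\psi_0$, where $\kappa_v$ is given by Lemma~\ref{lem:strip}(b) for a rectangle in $K^{n_+}(U)$ and is carried to $U$ by $K^{-n_+}$. Let $K'$ be obtained by slowing $K$ at level $m$ to speed $v$ at $p$ and to speed $v'$ at $q$.

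Given $\varepsilon>0$, for all sufficiently small $v$, and then all sufficiently small $v'$, there is a diffeomorphism $\Psi$ with $\|\Psi^{-1}K'\Psi-K'\|<\varepsilon$ and the following properties.
\begin{enumerate}
\item[(a)] $\Psi=K^j\psi K^{-j}$ on $K^j(U)$ for $-n_-<j<n_+$.
\item[(b)] On the part $t\le T_m$ of $\Sigma^\pm(r,m)$, the map $\Psi$ is the periodic extension $\psi^\pm$ of $K^{\pm n_\pm}\psi K^{\mp n_\pm}$.
\item[(c)] $\Psi=\id$ on $B_{m+1}$, and also outside the strips and the sets in (a).
\end{enumerate}
\end{lem}

\begin{proof}
Only the definition on the strips is needed. On $\Sigma^+(r,m)$ we use the time coordinate of $K'$. By \eqref{eq:T}, it does not depend on $v$ where $t\le T_m+4$.

By Lemma~\ref{lem:strip}(a), we can write $\psi_0^+=\psi'e$, where $\psi'$ is realisable and the periodic map $e$ is as close to the identity as we please. Cutting off $e-\id$ gives a diffeomorphism $E$, close to the identity, with $E=e$ for $t\le T_m+1$ and $E=\id$ for $t\ge T_m+2$. We fix $\psi'$ so that $E^{-1}\tau E$ is sufficiently close to $\tau$.

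The family $\psi'$, or $\kappa_v\psi'$ in the second case, is realisable. Take the corresponding $\Psi_v$ with $[a,b]=[1,2]$, and put $\Psi=\Psi_vE$. This gives (b). The map $\Psi^{-1}\tau\Psi$ equals $E^{-1}\tau E$ for $t\le T_m+3$, and equals $\Psi_v^{-1}\tau\Psi_v$ beyond that.

The new profile $\rho'$ equals $v$ on $[r_{m+1},r_m/2]$. For larger radii, $v/\rho'\le1$ and $v/\rho'\to0$ as $v\to0$. By \eqref{eq:time} and dominated convergence,
\[ v\,t(\sigma,y)\longrightarrow\int_\sigma^{r_m/2}w(\zeta,y)\,d\zeta\quad\text{in $C^\infty$ for }r_{m+1}\le\sigma\le r_m/2. \]
Thus $(vt,y)$ converges to a fixed smooth coordinate system, and so the contribution of $\Psi_v^{-1}\tau\Psi_v$ to $\Psi^{-1}K'\Psi-K'$ tends to zero in $C^\infty$. For small $v$, the region $vt\le\frac52$ lies at radius at least $\lambda^{-3}r_m/2=\lambda^{17}r_{m+1}$, and hence misses $B_{m+1}$. Since $\Psi$ is also the identity near $t=0$, it is a compactly supported diffeomorphism of $\Sigma^+(r,m)$.

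Once $v$ is fixed, $\psi^-$ is a fixed finite composition of time-one maps of periodic fields. The argument used for $\psi_0^+$ therefore applies to $\psi^-$ on $\Sigma^-(r,m)$, for small $v'$. Away from the two switching regions in each strip, $\Psi$ commutes with $K'$ by construction.
\end{proof}

\subsection{Blowing up a connecting orbit}

Choose $K_0\in\mathcal K$. It has a connecting point by Lemma~\ref{lem:conj}, because $A$ has one. Let $D$ be a smooth closed disc about this point, contained in an $(r,m)$-small neighbourhood of it. Here we take $m$ so large that every smooth map within $2^{3-m}$ of $K_0$ is a diffeomorphism. The disc $D$ is fixed from now on.

Say that $(K,\Phi,z,r)$ is \emph{ready at level $m$} if $\Phi$ is a diffeomorphism homotopic to the identity, $\Phi=\id$ on $B_m$, $z\in\Phi(\interior D)$, and $\Phi(D)$ lies in an $(r,m)$-small neighbourhood of $z$ for $K\in\mathcal K$. Let $\mathcal P$ be the set of diffeomorphisms $f$ with the following two properties.
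\begin{enumerate}
\item[(P1)] There are $K$, $z$, $r$ and maps $\Phi_i$ such that $(K,\Phi_i,z,r)$ is ready at level $i$ for all large $i$, $\Phi_i^{-1}K\Phi_i\to f$ in $C^\infty$, and $h_f(D)=\{h_K(z)\}$.
\item[(P2)] The fibres of $h_f$ that are not points are exactly the discs $f^j(D)$, $j\in\Z$.
\end{enumerate}
For $f\in\mathcal P$ we have $\diam f^j(D)\to0$ as $|j|\to\infty$. Indeed, these fibres lie over points that tend to $p$ or $q$, and the fibres over $p$ and $q$ are points. The next lemma, with $K=K_0$ and $\Phi=\id$, shows that $\mathcal P$ is non-empty.

\begin{lem}\label{lem:park}
Let $(K,\Phi,z,r)$ be ready at level $m$, and suppose that every smooth map within $2^{3-m}$ of $\Phi^{-1}K\Phi$ is a diffeomorphism. Then there is $f\in\mathcal P$ within $2^{3-m}$ of $\Phi^{-1}K\Phi$. Moreover, $h_f(D)=\{h_{K_*}(z)\}$ for some $K_*\in\mathcal K$ that agrees with $K$ to level $m$.
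\end{lem}

\begin{proof}
Let $U_m$ be the given small neighbourhood. Choose smooth closed discs $N_i$, $i\ge m$, with $N_{i+1}\subset\interior N_i$, $\bigcap N_i=D$ and $\Phi(N_m)\subset U_m$. Put $K_m=K$ and $\Phi_m=\Phi$.

Suppose that $(K_i,\Phi_i,z,r)$ is ready at level $i$, with $\Phi_i(N_i)$ inside the $(r,i)$-small neighbourhood $U_i$. Choose $U_{i+1}\subset U_i$, of diameter less than $1/i$, that is an $(r,i+1)$-small neighbourhood of $z$ for every map agreeing with $K_i$ to level $i$. There is a field supported in $\Phi_i(\interior N_i)$ whose time-one map $\psi_i$ fixes $z$ and sends $\Phi_i(N_{i+1})$ into $U_{i+1}$.

Apply Lemma~\ref{lem:commute} to $\psi_i$ to obtain $K_{i+1}$ and $\Psi_i$, and put $\Phi_{i+1}=\Psi_i\Phi_i$. This continues the induction. Taking $\varepsilon$ small in terms of $\Phi_i$, and using \eqref{eq:agree}, we arrange that
\[ \|\Phi_{i+1}^{-1}K_{i+1}\Phi_{i+1}-\Phi_i^{-1}K_i\Phi_i\|\le2^{-i}+2^{1-i}. \]
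These maps therefore converge to a diffeomorphism $f$ within $2^{3-m}$ of $\Phi^{-1}K\Phi$.

Each $v_j$ is changed only finitely often, so there is $K_*\in\mathcal K$ that agrees with each $K_i$ to level $i$. By \eqref{eq:agree}, $\Phi_i^{-1}K_*\Phi_i\to f$. Hence $h_{K_*}\Phi_i\to h_f$, and by Lemma~\ref{lem:conj} the maps $\Phi_i$ converge uniformly to $\Phi_\infty=h_{K_*}^{-1}h_f$. Clearly $\Phi_\infty(D)=\{z\}$, which proves (P1). To prove (P2), we determine the fibres of $\Phi_\infty$.

\emph{The fibres over $p$ and $q$.} Let $x\ne p,q$, and choose $k\ge m$ with $x\notin B_k$. Then $\Phi_k(x)\notin B_k$. Let $X$ be the union of $\T^2\setminus B_k$ with the parts $t<T_k$ of $\Sigma^\pm(r,k)$. The periodic maps $\psi_i^\pm$ are the identity on the lines $t\in\Z$. So Lemma~\ref{lem:commute} and \eqref{eq:T} show that $\Psi_i(X)=X$ for all $i\ge k$. Thus $\Phi_\infty(x)\in\overline X$, and this set contains neither $p$ nor $q$.

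\emph{The fibre over $z$.} Suppose that $x\notin D$ and $\Phi_\infty(x)=z$. For large $i$, the point $\Phi_i(x)$ lies in $U_m\setminus\Phi_i(N_i)$, where $\Psi_i=\id$. The sequence $\Phi_i(x)$ is therefore eventually equal to $z$, which contradicts $z\in\Phi_i(D)$. Hence the fibre over $z$ is $D$, and the fibre over $K_*^j(z)$ is $f^j(D)$.

\emph{The remaining fibres.} Any other point $x_0$ has a closed neighbourhood $O$ that misses the orbit of $z$ and some $B_k$. By Lemma~\ref{lem:commute} and \eqref{eq:T}, for $i\ge k$ the support of $\Psi_i$ meets $O$ only within the sets $K_*^j(U_i)$, where $j$ has a bounded range independent of $i$. As $U_i$ shrinks to $z$, we have $\Psi_i=\id$ on $O$ for large $i$. If $\Phi_\infty(x)=\Phi_\infty(x')=x_0$, it follows that $\Phi_i(x)=x_0=\Phi_i(x')$ for large $i$, and so $x=x'$.
\end{proof}

\subsection{Sending the disc on a further excursion}

\begin{lem}\label{lem:release}
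Let $f\in\mathcal P$, let $\varepsilon>0$, and let $O\subset\T^2$ be open and non-empty. There is $f'\in\mathcal P$ such that $\|f'-f\|<\varepsilon$, the forward $A$-orbit of $h_{f'}(D)$ meets $O$, and
\begin{equation}\label{eq:diam}
\diam (f')^i(D)<\diam f^i(D)+\varepsilon\qquad\text{for all }i\in\Z.
\end{equation}
\end{lem}

\begin{proof}
Let $K$, $z$, $r$ and $\Phi_i$ be as in (P1), and put $a=h_K(z)$. Choose a point $b\in O\setminus\{p\}$ that is homoclinic to $p$ under $A$; such points are dense. The points
\[ z_j=h_K^{-1}(a+A^{-j}b) \]
are connecting for $K$ and tend to $z$. As $j\to\infty$, the points $K^n(z_j)$ become uniformly close to $K^n(z)$ for $n\le j/2$, and to $K^{n-j}(h_K^{-1}(b))$ for $n\ge j/2$.

Take $m$ large, and let $U\supset\Phi_m(D)$ be an $(r,m)$-small neighbourhood of $z$, with entry time $n_+$. Then take $j$ large and put $z'=z_j$, so that $z'\in\Phi_m(\interior D)$. By the preceding paragraph, the orbit of $z'$ comes within $2\lambda r_m$ of $p$ or $q$ in just three stretches. The first is along the unstable axis of $q$ and the last is along the stable axis of $p$. The \emph{middle passage} enters $\Sigma^+(r,m)$ at
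\[ K^{n_+}(z')=(t_*,y_*),\qquad y_*\ne0, \]
and follows one branch of the hyperbola $y=y_*$. Let $n_1$ be the first time after its closest approach at which this passage has radius greater than $2\lambda r_m$.

Choose $r'\in(r_{m-1}/2,r_{m-1})$ so that the orbit of $z'$ avoids the circles of that radius. Choose $m'>m$ so large that the hyperbola $y=y_*$ misses $B_{m'}$ and the closure of $\Sigma^+(r',m')$, and that $z'$ has an $(r',m')$-small neighbourhood $U_0\subset U$. We may take $U_0$ so small that those of its iterates which precede the final strip and follow the initial one stay farther than $\lambda r_m$ from $p$ and $q$, except at times strictly between $n_+$ and $n_1$. Fix $\delta\in(0,\frac14)$ with
\[ \{|t-t_*|<2\delta,\ |y-y_*|<2\delta\}\subset K^{n_+}(U_0). \]

Now let $K'$ be obtained by slowing $K$ at level $m$ to speeds $v$ at $p$ and $v'$ at $q$. A trajectory with $y$ near $y_*$ is delayed by
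\[ \Delta_v(y)=\int\Big(\frac1{\rho'}-\frac1\rho\Big), \]
the integral being taken along the hyperbola with respect to the time of $V$. On these trajectories $\rho'\ge v$ for small $v$, and the gradient of $\rho'$ is bounded. Hence $|\Delta_v'(y)|\le Cv^{-2}$. Also, $\Delta_v(y_*)$ is continuous in $v$ and tends to infinity as $v\to0$. We may therefore restrict attention to a sequence $v\to0$ for which $L=\Delta_v(y_*)$ is an integer. Put
\[ U'=K^{-n_+}\{|t-t_*|<\delta,\ |y-y_*|<v^3\}. \]

We claim that, for small $v$ and any $v'$, the set $U'$ is an $(r',m')$-small neighbourhood of $z'$ for $K'$. On the trajectories concerned, the delay is $L+O(v)$. Hence $(K')^{n_1+L}(U')\subset K^{n_1}(U_0)$, and $(K')^{n_1+L}(z')=K^{n_1}(z')$. So, before and after the middle passage, the iterates of $U'$ lie in the corresponding iterates of $U_0$.

The iterates in the middle passage are pairwise disjoint, because their extent in flow time is less than $1$. They miss $B_{m'}$ and the closed strips, because $y$ is close to $y_*$. Finally, by the choice of $\delta$, each of their points at radius greater than $r_m$ lies in some $K^i(U_0)$ with $n_+\le i\le n_1$. They therefore miss the other iterates, and the claim is proved.

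Let $\kappa_v$ be given by Lemma~\ref{lem:strip}(b) at $(t_*,y_*)$. Choose a field supported in $U$ whose time-one map $\psi_0$ fixes $z'$ and sends $\Phi_m(D)$ into a small neighbourhood of $z'$, on which $|t-t_*|<\delta$ and the formula for $\kappa_v$ holds. Since $e^{-1/\sqrt v}=o(v^3)$, the map $\psi=\kappa_v\psi_0$ fixes $z'$ and sends $\Phi_m(D)$ into $U'$ for small $v$.

Choose $v$, $v'$ and $\Psi$ by Lemma~\ref{lem:commute}, and put $\Phi'=\Psi\Phi_m$. Then $(K',\Phi',z',r')$ is ready at level $m'$. By \eqref{eq:agree}, we can arrange that $(\Phi')^{-1}K'\Phi'$ is within $2^{2-m}$ of $\Phi_m^{-1}K\Phi_m$. For large $m$, Lemma~\ref{lem:park} now gives $f'\in\mathcal P$, and $\|f'-f\|\to0$ as $m\to\infty$.

We have $h_{f'}(D)=\{h_{K_*}(z')\}$, where $K_*$ agrees with $K'$ to level $m'$. In particular $K_*$ agrees with $K$ to level $m$, so $h_{K_*}$ is uniformly close to $h_K$ for large $m$. Outside the discs of radius $r_m$, the orbits of $z'$ under $K_*$ and $K$ consist of the same points in the same order. One of these is $K^j(z')$, and $h_K(K^j(z'))=A^ja+b$ is close to $b$. So the forward orbit of $h_{f'}(D)$ meets $O$, provided that $m$ and then $j$ were taken large enough.

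It remains to prove \eqref{eq:diam}. Before choosing $m$, fix $N$ such that $\diam f^i(D)<\varepsilon/2$ for $|i|>N$. By (P2), the fibres of $h_f$ over the compact set
\[ F=\{A^ia:|i|>N\}\cup\{A^ib:i\in\Z\}\cup\{p,q\} \]
have diameter less than $\varepsilon/2$. By compactness, if $g$ is close to $f$, then the fibres of $h_g$ over a fixed neighbourhood of $F$ have diameter less than $\varepsilon$. The description of the orbit of $z'$ shows that, for large $m$ and $j$, this neighbourhood contains $A^ih_{f'}(D)$ whenever $|i|>N$. This gives \eqref{eq:diam} for $|i|>N$. For $|i|\le N$, it follows from the closeness of $f'$ to $f$.
\end{proof}

\subsection{A dense orbit of discs}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let $(O_k)_{k\ge1}$ be a countable base of non-empty open sets of $\T^2$. Start with any $f_0\in\mathcal P$. Obtain $f_k$ from $f_{k-1}$ by Lemma~\ref{lem:release}, with $O=O_k$ and a number $\varepsilon_k<2^{-k}$. Fix $x_0\in D$. Every diffeomorphism $g$ that fixes $p$ and is close enough to $f_k$ has the following properties:
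\begin{itemize}
\item the forward $A$-orbit of $h_g(x_0)$ meets $O_k$;
\item each fibre of $h_g$ of diameter at least $1/k$ lies within $1/k$ of some $g^j(D)$.
\end{itemize}
The second holds by compactness, since the fibres of $h_{f_k}$ of diameter at least $1/k$ are finitely many iterates of $D$. We choose the $\varepsilon_k$ so small that $f_k$ converges in $C^\infty$ to a diffeomorphism $f$ with both properties for every $k$. Put $h=h_f$.

The set $h(D)$ is a point, being a limit of points, and this gives (1). Its orbit is not periodic, so the discs $f^j(D)$ lie in distinct fibres. By \eqref{eq:diam},
\[ \diam f^j(D)\le\diam f_k^j(D)+2^{-k}\qquad\text{for all $j$ and $k$}, \]
which gives (3). Finally, a fibre of diameter $c>0$ lies, for each large $k$, within $1/k$ of a disc $f^j(D)$ of diameter at least $c/2$. There are only finitely many such discs, so the fibre is contained in one of them, and hence equals it. This gives (2).
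\end{proof}

We record the dynamical consequences. As $A$ is a factor of $f$, the entropy of $f$ is at least $\log\lambda$. If $\{x\}$ is a fibre of $h$, then every neighbourhood of $x$ contains the preimage of a neighbourhood of $h(x)$. By (1), it therefore contains $f^j(D)$ for infinitely many $j>0$. Hence the discs have dense union.

Let $\Omega=\T^2\setminus\bigcup_jf^j(\interior D)$. The one-point fibres are dense in $\Omega$. Indeed, a short arc leaving a boundary point of one of the discs cannot be covered by the discs, since by Sierpi\'nski's theorem an arc has no non-trivial partition into countably many closed sets. It follows that the forward orbit of any point of $\partial D$ is dense in $\Omega$, and that $\Omega$ is the non-wandering set.

\begin{rem}
By Theorem~\ref{thm:KM}, the discs $f^j(D)$ do not have bounded geometry. The orbit that is blown up is chosen during the construction, and it spends very long periods near $p$. The proof does not allow this orbit to be prescribed, and it does not give a real-analytic map.
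\end{rem}

\section{Dense wandering discs on other surfaces}

We prove Theorem~\ref{thm:surface} by carrying out the construction symmetrically and passing to a quotient, following the route of Katok \cite{Katok}. Take
\[ A=\begin{pmatrix}5&2\\2&1\end{pmatrix},\qquad \iota(x)=-x. \]
The maps $A$ and $\iota$ have the same set $\Pi$ of four fixed points, which includes $p$ and $q$. The quotient $(\T^2\setminus\Pi)/\iota$ is diffeomorphic to an open disc with three points removed. Every closed connected surface $M$ contains a dense open disc. So there is a smooth double covering $\pi$ from $\T^2\setminus\Pi$ onto a dense open set $M^*\subset M$, with covering involution $\iota$. For a diffeomorphism $g$ that commutes with $\iota$ and fixes $\Pi$ pointwise, let $\bar g$ be the induced map of $M^*$, extended by the identity to $M$.

Redefine $\mathcal K$ by using a profile at each point of $\Pi$, and let $B_m$ consist of four discs. Only the profiles at $p$ and $q$ will be altered. Each $K\in\mathcal K$ commutes with $\iota$, as does $h_K$, and the proof of Lemma~\ref{lem:conj} is unchanged.

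Multiply the fields $\rho(|x|)V$ by a fixed radial cut-off function, equal to $1$ on the discs of radius $2\lambda^2R$. Their images under $\pi$ are series whose $j$th terms are fixed fields, compactly supported in $M^*$, multiplied by $v_j-v_{j+1}$. For small enough $\gamma_j$, these series converge in $C^\infty(M)$. The map $\bar K$ is the time-one map of the resulting field, composed with a fixed diffeomorphism compactly supported in $M^*$. It is therefore a $C^\infty$ diffeomorphism of $M$.

Embed $M$ in a Euclidean space, and add to $\|g-g'\|$ the analogous $C^\infty$ distance between $\bar g$ and $\bar g'$. After decreasing the $\gamma_j$ again, \eqref{eq:agree} holds for this distance, with the same proof. In Lemma~\ref{lem:commute}, the maps $\Psi^{-1}K'\Psi$ and $K'$ differ only on a fixed compact subset of $\T^2\setminus\Pi$, so the estimate there holds as well.

In the definition of an $(r,m)$-small disc, we now require that the sets $K^j(U)$ and $\iota K^j(U)$ are all disjoint, and that they miss the closed strips and their images under $\iota$. Connecting points still have small neighbourhoods, because the orbit of a non-periodic point $z$ cannot contain $\iota(z)$. The map $\Psi$ of Lemma~\ref{lem:commute} and its conjugate $\iota\Psi\iota$ then have disjoint supports, and we replace $\Psi$ by their product.

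The proof of Lemma~\ref{lem:park} now gives a map that commutes with $\iota$, whose non-trivial fibres are the discs $f^j(D)$ and $\iota f^j(D)$. We take this as (P2). In Lemma~\ref{lem:release}, the middle passage and its image under $\iota$ follow opposite branches of the hyperbola, so they are disjoint. The set $F$ misses the orbit of $\iota(a)$. The rest of that proof is therefore unchanged, as is the argument of Section~\ref{sec:limit} with both families of discs.

We obtain a diffeomorphism $f$ of $\T^2$ for which $\bar f$ is a $C^\infty$ diffeomorphism of $M$. The discs $f^j(D)$ and $\iota f^j(D)$ are pairwise disjoint and have dense union. Hence $\pi(D)$ is a closed disc whose iterates are pairwise disjoint and dense in $M$.

Let $\Omega_M$ be the complement of the interiors of these iterates. As in Section~\ref{sec:limit}, the forward orbit of a point of $\pi(\partial D)$ is dense in $\Omega_M\cap M^*$. This set is dense in $\Omega_M$. Otherwise, some ball $O$ centred in $M\setminus M^*$ would have $O\cap M^*$ covered by the open discs. A component of $O\cap M^*$ would then lie in a single disc, and so be relatively compact in $M^*$, although its closure meets $M\setminus M^*$. Thus $\Omega_M$ contains a dense forward orbit and is the non-wandering set of $\bar f$.

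Finally, by the variational principle, $f$ has an ergodic measure of positive entropy. This measure gives no mass to the fixed points in $\Pi$, and its image under the two-to-one map $\pi$ has the same entropy. Hence $\bar f$ has positive topological entropy, which completes the proof of Theorem~\ref{thm:surface}.

\end{document}
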